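\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{The centrally symmetric $V$-states with cut-off. From the corner to the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary solutions of Denisov's model with cut-off for two centrally symmetric patches at distance $2\lambda$. Nonconstant solutions were known for the Euler kernel and small $\lambda$. For a class of kernels that includes Euler, SQG, and all generalized SQG equations, we construct a connected set of solutions that joins the corner $|x|$ to the half-circle $\sqrt{1-x^2}$ and covers every $\lambda\in(0,1)$. This range is sharp: all solutions with $\lambda\ge1$ are constant. Every nonconstant solution that is monotone on $[0,1]$ tends to $|x|$ as $\lambda\to0$. In the Euler case and for small $\lambda$, such a solution is unique and its distance to $|x|$ is exactly $\lambda$.
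\end{abstract}
\maketitle

\section{Introduction.}

Consider a scalar on the plane that is transported by the velocity $\nabla^\perp(D*\cdot)$ it generates, where $D(z)=d(|z|)$ and $d$ increases. The choice $d(r)=\log r$ gives the 2d Euler equation. The choice $d(r)=-r^{-\alpha}$, $0<\alpha<2$, gives the generalized surface quasi-geostrophic equation, and $\alpha=1$ is SQG. A centrally symmetric pair of patches that rotates rigidly is called a $V$-state. For the Euler equation, computations \cite{ss} and formal analysis \cite{over} indicate a curve of such pairs that ends with two patches touching at a right angle.

Hmidi and Mateu \cite{hm} constructed the pairs close to two point vortices. Garc\'ia and Haziot \cite{gh} continued the Euler branch globally, but its limit has not been identified. Some other singular steady patches are now available. These are the touching translating pairs of Huang--Tong \cite{ht} and Choi--Jeong--Sim \cite{cjs}, their analogs for $\alpha<1$ due to Bai--Xue--Xue \cite{bxx}, and the $m$-fold rotating patches with corners, $m\ge12$, of Huang--Tong--Zheng \cite{htz}. Elgindi and Huang \cite{eh} found steady vorticities, which are not patches, near the cross on the torus.

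To see how smooth steady contours approach a corner, Denisov \cite{den} introduced a model with cut-off and asked for its stationary solutions for a general kernel $d$. He constructed them for the Euler kernel and a small gap between the patches, by a perturbation around a hyperbola. To our knowledge, this is the only earlier existence theorem for the model with a singular kernel. Here we give a non-perturbative construction that removes both restrictions.

Section 2 states the results, and section 3 contains the basic identities and a priori bounds. Sections 4 and 5 treat the two ends of the range of $\lambda$. The proof of the main theorem is completed in section 6, and section 7 refines it in the Euler case. The Appendix contains the H\"older estimate needed for $\alpha\ge1$.
\smallskip

{\it Notation used in the paper.}\quad We write $F_1\lesssim F_2$ for $F_1\le CF_2$, and $F_1\sim F_2$ if also $F_2\lesssim F_1$. Constants may depend on the kernel. We put $\Delta f=f(x)-f(\xi)$ and $\langle f,k\rangle=\int_0^1fk$. Integrals in $x$ and $\xi$ without limits are over $[0,1]$. A continuum is a compact connected set.

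\section{The model with cut-off and the main results.}

Let $H(s)=d(\sqrt s)$. The upper contour is the graph of a function $y$ on $[-1,1]$, and the lower one is its reflection through the origin. The stationary equation of \cite{den} is
\begin{equation}\label{eq}
\int_{-1}^1\bigl(y'(x)-y'(\xi)\bigr)K(x,\xi)\,d\xi=0,\qquad x\in[-1,1],
\end{equation}
\[
K(x,\xi)=H\bigl((x+\xi)^2+(y(x)+y(\xi))^2\bigr)-H\bigl((x-\xi)^2+(y(x)-y(\xi))^2\bigr).
\]
Problem 2 of \cite{den} asks for even positive $C^1$ solutions with $y(0)=\lambda$ that converge uniformly to $|x|$ as $\lambda\to0$.

We call $H\in C^\infty(0,\infty)$ {\it admissible} if
\begin{equation}\label{adm}
H' \text{ is positive and convex},\qquad sH'(s)\text{ is nonincreasing},
\end{equation}
and one of the following holds:
\[
{\rm (I)}\quad d\in L^1(0,1),\qquad\qquad {\rm (II)}\quad d(r)=-r^{-\alpha},\quad 1\le\alpha<2.
\]
This covers the Euler kernel, all $\alpha\in(0,2)$, and the shallow water kernel $d=-K_0$, where $K_0$ is the modified Bessel function.

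A function is called {\it regular} if it is continuous in case (I), and if it is H\"older continuous with some exponent greater than $\alpha-1$ in case (II). A {\it solution} is an even positive $y\in C^1[-1,1]$ with regular $y'$ that satisfies \eqref{eq}; the integral then converges absolutely. ``Monotone'' will mean monotone on $[0,1]$. Every positive constant is a trivial solution. Finally, put
\[
\E(\lambda)=\int_0^\lambda r|d(r)|\,dr .
\]

\begin{theorem}\label{main}
Let $H$ be admissible.
\begin{enumerate}
\item[(a)] There is a continuum $\mathcal C\subset C[-1,1]$ that consists of $|x|$, $\sqrt{1-x^2}$, and monotone solutions. It contains exactly one constant $\lambda_*$, and $\lambda_*\in(0,1)$. For every $\lambda\in(0,1)\setminus\{\lambda_*\}$, it contains a solution with $y(0)=\lambda$ such that, on $(0,1]$,
\[
y'>0\ \text{ if }\ \lambda<\lambda_*,\qquad y'<0\ \text{ if }\ \lambda>\lambda_* .
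\]
\item[(b)] Every solution with $y(0)\ge1$, monotone or not, is constant.
\item[(c)] If $\lambda$ is small, every nonconstant monotone solution with $y(0)=\lambda$ increases on $[0,1]$ and satisfies
\[
\|y-|x|\|_{C[-1,1]}\lesssim\sqrt{\E(\lambda)\log(1/\E(\lambda))}.
\]
\end{enumerate}
\end{theorem}

Thus Problem 2 has a positive answer for all admissible kernels. For $d=-r^{-\alpha}$, the bound in (c) is $\lambda^{1-\alpha/2}\sqrt{\log(1/\lambda)}$. The distance in (c) is always at least $\lambda$, and in the Euler case this value is attained.

\begin{theorem}\label{euler}
Let $H(s)=\log s$. For every small $\lambda>0$, there is exactly one nonconstant monotone solution with $y(0)=\lambda$. It is the solution constructed in \cite{den}, and
\[
\|y-|x|\|_{C[-1,1]}=\lambda .
\]
\end{theorem}

{\bf Remark.} At $\lambda=1$, the two contours close up into the unit circle. This agrees with the radial symmetry of stationary patches \cite{gpsy}, which we do not use.

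{\bf Remark.} We do not prove uniqueness for all $\lambda$, so we do not know whether $\mathcal C$ is an arc. Nor do we claim that the rate in (c) is optimal for $\alpha>0$. All results concern the model \eqref{eq} and not the rotating pairs without cut-off.

\section{Preliminaries.}

Everything in this section holds for $H(\cdot+\epsilon)$ in place of $H$, with constants independent of $\epsilon\in[0,1]$.

\subsection{The kernels}
Let $g=C_0-H$ and $p=H'$. By \eqref{adm}, $p$ decreases, so $g$ is decreasing and convex. It is also integrable at $0$. The constant $C_0$ does not affect the equation and will be fixed after lemma \ref{up}. For a positive $y\in C^1[0,1]$ with regular derivative, we write
\[
z=(x,y)=(x,y(x)),\quad \zeta=(\xi,\eta)=(\xi,y(\xi)),\quad \lambda=y(0),\quad h=y(1),\quad v=y',\quad w=x+yv .
\]
Let $g_1,g_2,g_3,g_4$ be the values of $g$ at
\[
(x-\xi)^2+(y-\eta)^2,\quad (x+\xi)^2+(y-\eta)^2,\quad (x-\xi)^2+(y+\eta)^2,\quad (x+\xi)^2+(y+\eta)^2,
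\]
and define the symmetric kernels
\[
K_1=g_1+g_2-g_3-g_4,\quad K_2=g_1-g_2+g_3-g_4,\quad K_3=g_1-g_2-g_3+g_4,\quad B=g_2-g_3 .
\]
The first two are those of \cite{den}, and $K_1-K_2=2B$. Monotonicity and convexity of $g$ give
\begin{equation}\label{signs}
K_3\ge0,\qquad K_1-K_3\gtrsim y\eta,\qquad K_2-K_3\gtrsim x\xi,\qquad B=b\,(y\eta-x\xi),\quad b\gtrsim1,
\end{equation}
where the constants depend on an upper bound for $y$. Put
\[
L_jf(x)=\int\bigl(K_1f(x)-K_jf(\xi)\bigr)d\xi,\qquad x\in(0,1],\quad j=2,3 .
\]
For even $y$, the equation \eqref{eq} is equivalent to $L_2v=0$. Since $K_2>0$, a regular $\omega\ge0$ with $L_2\omega=0$ is either identically zero or positive on $(0,1]$.

The kernels $K_1-K_j$ are integrable on $[0,1]^2$. So, for regular $f$ and bounded $k$, symmetrization gives
\begin{align}
\langle L_jf,k\rangle&=\frac12\iint K_j\,\Delta f\,\Delta k+\iint(K_1-K_j)f(x)k(x),\label{f1}\\
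\langle L_2f,k\rangle&=\frac12\iint K_1\,\Delta f\,\Delta k+2\iint Bf(\xi)k(x).\label{f2}
\end{align}

\subsection{An identity generated by rotations}
\begin{lemma}\label{rot}
We have $L_3w=\beta+yL_2v$, where
\[
\beta(x)=\frac12\int_{-2x}^{2x}\int_{-2yh}^{2yh}p(|z|^2+1+h^2+s+s')\,ds'ds\ge0 .
\]
If $L_2v=0$, then $w\ge0$, so $|z|$ is nondecreasing along the graph.
\end{lemma}
\begin{proof}
Let $G(s)=\int_0^sg$. Define $G_j$ in the same way as $g_j$, and put $Z=-\frac12(G_1-G_2-G_3+G_4)$. Regarding $\xi$ and $\eta$ as independent variables, we find
\[
\partial_\xi Z=xK_1-\xi K_3,\qquad \partial_\eta Z=yK_2-\eta K_3 .
\]
Also, $Z=0$ at $\zeta=(0,\lambda)$ and $Z=\beta$ at $\zeta=(1,h)$. Integration along the graph gives
\[
\beta=\int\bigl(xK_1+yK_2v(\xi)-K_3w(\xi)\bigr)d\xi=L_3w-yL_2v .
\]
Here the coefficient of $g_1$ is $O(|x-\xi|)$, so the integral converges.

Now let $L_2v=0$ and let $k$ be the indicator of $\{w<0\}$. Then $\Delta w\,\Delta k\le0$, and \eqref{f1} yields $0\le\langle\beta,k\rangle\le\iint(K_1-K_3)w(x)k(x)$. Hence $k=0$.
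\end{proof}

\subsection{Bounds on the height}
\begin{lemma}\label{up}
There is $h_1>1$ such that the conditions $\lambda\le1$, $v\ge0$, and $L_2v\le0$ imply $h<h_1$.
\end{lemma}
\begin{proof}
By \eqref{f2} with $f=k=v$,
\[
0\ge\iint Bv(x)v(\xi)\ge\int_\lambda^h\!\!\int_\lambda^h\bigl[g(4+(y-\eta)^2)-g((y+\eta)^2)\bigr]dy\,d\eta .
\]
For large $h$, the region $y,\eta\ge2$, $|y-\eta|\le1$ contributes at least $ch$. The integrand is negative only where $y\eta<1$, and there it is at least $g(4+(y+\eta)^2)-g((y+\eta)^2)$. This function is integrable near the origin and bounded elsewhere. So the negative part contributes $O(\log h)$, and $h$ is bounded.
\end{proof}

We now fix $C_0$ so that $g>0$ on $(0,5+4h_1^2]$. In case (II), we take $C_0=0$.

\begin{lemma}\label{low}
Suppose that $y\le h_1$ and $L_2\omega\ge0$ for some regular $\omega$ that is positive on $(0,1]$. Then $\max_Jy\ge c_J>0$ for every nondegenerate closed interval $J\subset(0,1)$, with $c_J$ independent of $y$ and $\omega$.
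\end{lemma}
\begin{proof}
Fix a smooth $\chi\ge0$, $\chi\not\equiv0$, supported in $J$. We use the discrete Picone inequality (see \cite{bf})
\[
(\Delta\chi)^2-\Delta\omega\,\Delta(\chi^2/\omega)=\omega(x)\omega(\xi)\bigl(\Delta(\chi/\omega)\bigr)^2\ge0 .
\]
Together with \eqref{f1} and \eqref{f2}, it gives
\[
0\le\langle L_2\omega,\chi^2/\omega\rangle\le\langle L_2\chi,\chi\rangle=\frac12\iint K_1(\Delta\chi)^2+2\iint B\chi(x)\chi(\xi).
\]
Let $\tau=\max_Jy$. Wherever $\Delta\chi\ne0$, convexity gives $K_1\le2\bigl[g((x-\xi)^2)-g((x-\xi)^2+4\tau h_1)\bigr]$. By dominated convergence, the first integral tends to zero with $\tau$. By \eqref{signs}, the second one is less than a negative constant when $\tau$ is small. So $\tau$ cannot be small.
\end{proof}

\begin{lemma}\label{circ}
Suppose that $\lambda\le1$, $v<0$ on $(0,1]$, and $L_2v\le0$. Then $\|y-\sqrt{1-x^2}\|_{C[0,1]}\to0$ as $h\to0$, uniformly over all such $y$.
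\end{lemma}
\begin{proof}
By lemma \ref{rot},
\[
L_3w\le\beta\le\frac12\int_{(y-h)^2}^{(y+h)^2}g\le\frac12\int_0^{4h}g=o(1).
\]
Test this with the indicator of $\{w>0\}$. Then \eqref{f1} and \eqref{signs} give $\int yw_+\cdot\int y\to0$. By lemma \ref{low} with $\omega=-v$, the function $y$ is bounded below on $[0,a]$ for each $a<1$. Since $w_+\le1$, we get $\int w_+\to0$. But $2\int w=1+h^2-\lambda^2\ge0$, so $\int|w|\to0$. Therefore $x^2+y^2=1+h^2-2\int_x^1w\to1$ uniformly.
\end{proof}

\section{The convergence to the corner.}

We estimate the quantity
\[
I=\iint B\,\bigl(v(x)v(\xi)-1\bigr)dx\,d\xi
\]
from both sides. The equation makes it nonpositive. The geometry of an increasing curve makes it positive up to a small error, unless the curve is close to the diagonal.

\begin{lemma}\label{Iup}
If $y$ is a solution and $v>0$ on $(0,1]$, then $4I\le-\iint K_1(\Delta v)^2$.
\end{lemma}
\begin{proof}
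The formula \eqref{f2} with $f=k=v$ gives $4\iint Bv(x)v(\xi)=-\iint K_1(\Delta v)^2$. Next, take $f=v$ and $k=(v+\tau)^{-1}$, $\tau>0$, in \eqref{f1}. Since $\Delta v\,\Delta k\le0$, we get $\iint Bv(x)/(v(x)+\tau)\ge0$. Letting $\tau\to0$ gives $\iint B\ge0$.
\end{proof}

The graph of a nondecreasing $y$ can be written in polar coordinates as $\theta=\theta(r)$, where $\lambda\le r\le R=\sqrt{1+h^2}$. As both Cartesian coordinates are nondecreasing in $r$,
\begin{equation}\label{slope}
-\tan\theta\le r\dot\theta\le\cot\theta .
\end{equation}
The next lemma is the key estimate. It does not use the equation.

\begin{lemma}\label{Ilow}
If $y\le h_1$ is nondecreasing and $\lambda$ is small, then
\[
I\ge c\int_\lambda^R\rho\,\Bigl(\theta(\rho)+\theta(R)-\frac\pi2\Bigr)^2d\rho-C\E(\lambda).
\]
\end{lemma}
\begin{proof}
Let $r=|z|$, $\rho=|\zeta|$, and $\Phi=\theta(r)+\theta(\rho)-\pi/2$. Then
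\[
B=g(\sigma_-)-g(\sigma_+),\qquad \sigma_\pm=r^2+\rho^2\pm2r\rho\sin\Phi .
\]
Writing $dy\,d\eta-dx\,d\xi$ in polar coordinates, we get $I=\int_\lambda^R\!\int_\lambda^R\Omega\,dr\,d\rho$, where
\[
\Omega=B\sin\Phi\,\bigl(1-r\rho\,\dot\theta(r)\dot\theta(\rho)\bigr)+B\cos\Phi\,\bigl(r\dot\theta(r)+\rho\dot\theta(\rho)\bigr).
\]

(1). {\it Integration by parts.} For the moment, treat $r$, $\rho$, and $\Phi\in(-\pi/2,\pi/2)$ as independent variables, and let a prime on $B,M,N,P,Q$ denote $\partial_\Phi$. Define $M$ and $N$ by
\[
M''=r\rho B\sin\Phi,\qquad N'=B\cos\Phi,\qquad M=M'=N=0\ \text{ at }\Phi=0,
\]
and put
\[
P=\partial_\rho M+rN,\qquad Q=B\sin\Phi-\partial_r\partial_\rho M-\partial_r(rN)-\partial_\rho(\rho N).
\]
These four functions are even in $\Phi$ and vanish at $\Phi=0$. Moreover, $M,N\ge0$. With $D_1=r\partial_r$ and $D_2=\rho\partial_\rho$, differentiation gives
\[
P''=r(\sin\Phi\,D_2B+\cos\Phi\,B'),\qquad Q''=\sin\Phi\,(B''-D_1D_2B)-\cos\Phi\,(D_1+D_2)B' .
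\]
Substituting the formula for $B$, we obtain
\begin{align}
P''&=2r\rho\,\bigl[(r-\rho\sin\Phi)\,p(\sigma_-)+(r+\rho\sin\Phi)\,p(\sigma_+)\bigr],\label{P}\\
Q''&=-4r\rho\sum_\pm\bigl(p(\sigma_\pm)+\sigma_\pm p'(\sigma_\pm)\bigr).\notag
\end{align}
By \eqref{adm}, $Q''\ge0$, and hence $Q\ge0$.

Now restore $\Phi=\theta(r)+\theta(\rho)-\pi/2$ and write $M(r,\rho)$, $P(r,\rho)$ for the resulting functions. The chain rule shows that
\[
\Omega=Q+\frac d{dr}P(r,\rho)+\frac d{d\rho}P(\rho,r)-\frac{d^2}{dr\,d\rho}M(r,\rho).
\]
Take $a>\lambda$, so that $|\Phi|<\pi/2$ on $[a,R]^2$. Integration over this square gives
\begin{equation}\label{parts}
\int_a^R\!\!\int_a^R\Omega\ge2\int_a^RP(R,\rho)\,d\rho-M(R,R)+2M(R,a)-2\int_a^RP(a,\rho)\,d\rho-M(a,a).
\end{equation}

(2). {\it The terms at $r=R$.} The derivative $M'$ has the sign of $\Phi$, and $|M'|\le R\rho N\tan|\Phi|$. Since $\Phi\le\theta(\rho)$ and $-\Phi\le\pi/2-\theta(\rho)$, the bound \eqref{slope} gives $M'\dot\theta(\rho)\le RN$. Thus $\frac d{d\rho}M(R,\rho)\le P(R,\rho)$, and the first three terms on the right of \eqref{parts} add up to at least $\int_a^RP(R,\rho)\,d\rho$. For $r=R\ge\rho$, the formula \eqref{P} gives $P''\ge4R^2\rho\,p(4R^2)$. So $P(R,\rho)\gtrsim\rho\Phi^2$.

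(3). {\it The terms at $r=a$.} Let $\rho\ge a$ and $s=\sin\Phi\ge0$. Since $p(\sigma_-)\ge p(\sigma_+)$ and $\partial_\rho\sigma_\pm=2(\rho\pm as)$, the formula \eqref{P} gives
\[
P''\le2a^2\rho\bigl[(1-s)p(\sigma_-)+(1+s)p(\sigma_+)\bigr]\le-a^2\partial_\rho\bigl[g(\sigma_-)+2g(\sigma_+)\bigr].
\]
The right-hand side is nonnegative, and its integral over $\rho\in[a,R]$ is at most $3a^2g(2a^2(1-s))$. At $r=\rho=a$, we also have $M''\le a^2g(2a^2(1-s))$. Integrate twice in $\Phi$ and put $t=\pi/2-\Phi$. This yields
\[
2\int_a^RP(a,\rho)\,d\rho+M(a,a)\le7a^2\int_0^{\pi/2}t\,g\bigl(4a^2\sin^2(t/2)\bigr)dt\lesssim\int_0^arg(r^2)\,dr .
\]
By \eqref{adm}, $d(r)\to-\infty$ as $r\to0$, so the last integral is $O(\E(a))$. It remains to let $a\to\lambda$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(c)]
Lemma \ref{low} excludes decreasing solutions when $\lambda$ is small. So $v>0$ on $(0,1]$, and $h<h_1$ by lemma \ref{up}. Write $\E=\E(\lambda)$ and notice that $\lambda^2\lesssim\E$. Put $S(r)=-\cos2\theta(r)=(y^2-x^2)/r^2$. Lemmas \ref{Iup} and \ref{Ilow}, together with \eqref{signs}, give
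\begin{equation}\label{two}
\int_\lambda^R\rho\,\bigl(S(\rho)+S(R)\bigr)^2d\rho+\iint y\eta\,(\Delta v)^2\lesssim\E .
\end{equation}

Monotonicity implies $|\dot S|\le4/r$. Hence, if $r\ge2\lambda$ and $\tau=|S(r)+S(R)|$, then $|S(\rho)+S(R)|\ge\tau/2$ for $\rho\in[(1-\tau/16)r,r]$. By \eqref{two}, $\tau^3r^2\lesssim\E$. Applying this first to $r=R$ and then to general $r$, we get $|S(r)|^3\lesssim\E/r^2$. Consequently, $x/2\le y\le2x$ for $x\ge x_1=C\sqrt\E$, if $C$ is large.

Let $\bar v=\int yv/\int y$, which is bounded. The second term in \eqref{two} gives $\int y(v-\bar v)^2\lesssim\E$. By the Cauchy--Schwarz inequality,
\[
\|y-\bar vx\|_{C[0,1]}\lesssim x_1+\int_{x_1}^1|v-\bar v|\lesssim\kappa,\qquad \kappa=\sqrt{\E\log(1/\E)} .
\]
Then $S=(\bar v^2-1)/(\bar v^2+1)+O(\kappa)$ for $x\ge1/2$, and the first term in \eqref{two} gives $|\bar v-1|\lesssim\kappa$.
\end{proof}

\section{The threshold $\lambda=1$.}

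\begin{proof}[Proof of theorem \ref{main}(b)]
Let $\lambda\ge1$. By lemma \ref{rot}, $w\ge0$ and $|z|\ge1$ on the graph. Let $m=y(x_0)$ be the minimum of $y$ on $[1/\sqrt2,1]$, with $x_0$ in this interval.

If $m\ge1$, then $y\ge x$ on $[0,1]$, so $B\ge0$. Now \eqref{f1} with $f=k=v$ shows that $v$ is constant, and hence $v=0$. This case is essentially the lemma of \cite{den} on crossing the diagonal.

Suppose that $m<1$. Then the set $E=\{x\in[0,1]:v(x)<0\}$ is nonempty, and
\begin{equation}\label{m}
y>m/\sqrt2\ \text{ on }[0,1],\qquad 1-x_0^2\le m^2,\qquad m\le h .
\end{equation}
Let $F=(x_0,1)\setminus E$. We have $2\int_Fw\ge2\int_Fyv\ge h^2-m^2$ and $2\int w=1+h^2-\lambda^2\le h^2$. Thus
\begin{equation}\label{budget}
2\int_Fw\ge h^2-m^2,\qquad 2\int_Ew\le m^2 .
\end{equation}

For $x\in E$, lemma \ref{rot} gives
\[
|v|\beta=wL_2v-vL_3w=\int\bigl(K_3v(x)w(\xi)-K_2w(x)v(\xi)\bigr)d\xi .
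\]
Integrate this over $E$. On $E\times E$, the integrable antisymmetric function $K_3(v(x)w(\xi)-w(x)v(\xi))$ drops out. For $\xi\notin E$, we discard the term $-K_2w(x)v(\xi)\le0$. It follows that
\begin{equation}\label{contra}
\int_E|v(x)|\Bigl[\beta(x)+\int_FK_3w\,d\xi-\int_E(K_2-K_3)w\,d\xi\Bigr]dx\le0 .
\end{equation}
We fix $x\in E$ and show that the bracket is positive. Put
\[
\Psi(t)=\frac12\int_{-2xx_0}^{2xx_0}\int_{-2ym}^{2ym}p(|z|^2+t+s+s')\,ds'ds,\qquad A=\int_{-2xx_0}^{2xx_0}p(|z|^2+1+m^2+s)\,ds .
\]

(1). {\it The positive terms.} Clearly, $\beta\ge\Psi(1+h^2)$. For $\xi\ge x_0$,
\[
K_3=-\int_{-2x\xi}^{2x\xi}\int_{-2y\eta}^{2y\eta}p'(|z|^2+|\zeta|^2+s+s')\,ds'ds\ge-2\Psi'(|\zeta|^2).
\]
The function $-\Psi'$ is nonnegative and nonincreasing because $p$ is decreasing and convex. Use the variable $t=|\zeta|^2\le1+h^2$, for which $dt=2w\,d\xi$. By \eqref{budget}, $\int_FK_3w\ge-\int_{1+m^2}^{1+h^2}\Psi'$. With Jensen's inequality in $s'$, this gives
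\[
\beta+\int_FK_3w\ge\Psi(1+m^2)\ge2ymA>\sqrt2\,m^2A .
\]

(2). {\it The negative term.} We have
\[
K_2-K_3=2\int_{-2x\xi}^{2x\xi}p(|z|^2+|\zeta|^2+2y\eta+s)\,ds .
\]
If $\xi\le x_0$, this is at most $2A$, because $|\zeta|^2+2y\eta\ge1+m^2$. If $\xi>x_0$, then $\eta\ge m$, and \eqref{m} gives
\[
1-\xi^2+2x(\xi-x_0)\le2(1-x_0)\le\frac{2m^2}{1+x_0}\le\sqrt2\,m^2\le2y\eta .
\]
Hence $|\zeta|^2+2y\eta-2x\xi\ge1+m^2-2xx_0$. So the interval over which $p$ is integrated starts to the right of the one in $A$, and it is $\xi/x_0\le\sqrt2$ times as long. Since $p$ decreases, $K_2-K_3\le2\sqrt2A$ for all $\xi$. By \eqref{budget}, $\int_E(K_2-K_3)w\le\sqrt2\,m^2A$.

The two estimates contradict \eqref{contra}.
\end{proof}

\section{The construction of the continuum.}

Fixed points in classes of monotone profiles were used for other patch problems in \cite{ht,htz}. Here we must also avoid the constant solutions, so we divide the equation by $h-\lambda$.

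An {\it $\epsilon$-state} is a triple $(\lambda,h,\omega)$ with the following properties. First, $0<\lambda\le1$ and $0<h\le h_1$. Second, $\omega\ge0$ is regular, $\omega(0)=0$, and $\int\omega=1$. Third, $L_2\omega=0$, where $L_2$ is built from $H(\cdot+\epsilon)$ and the {\it profile}
\begin{equation}\label{prof}
y(x)=\lambda+(h-\lambda)\int_0^{|x|}\omega .
\end{equation}
The profile of a $0$-state is a monotone solution, and $y'$ has the sign of $h-\lambda$ on $(0,1]$. We regard the states as points of $\mathbb R^2\times C[0,1]$ and write $U(x)=\int K_1d\xi$.

We use Browder's form of the Leray--Schauder continuation theorem \cite{br}: {\it if $Y$ is a nonempty compact convex subset of a Banach space and $\mathcal F:[a,b]\times Y\to Y$ is continuous, then $\{(t,u):\mathcal F(t,u)=u\}$ contains a continuum that projects onto $[a,b]$.}

\begin{lemma}\label{fix}
For every $\delta\in(0,1/2)$, there is $h_0>0$ with the following property. For each $\epsilon\in(0,1]$, there is a continuum of $\epsilon$-states with $h\ge h_0$ whose projection to the $\lambda$-axis is $[\delta,1-\delta]$.
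\end{lemma}
\begin{proof}
Choose $h_0<\delta$ so that, in lemma \ref{circ}, $h=h_0$ forces $\lambda>1-\delta$. In the rest of the proof, constants depend on $\epsilon$ and $\delta$.

Take $\lambda\in[\delta,1-\delta]$, $h\in[h_0,h_1]$, and a continuous $\omega\ge0$ with $\int\omega=1$. Define $y$ by \eqref{prof} and put
\[
T\omega=\frac1U\int K_2\,\omega(\xi)\,d\xi,\qquad \mu=\int T\omega .
\]
The kernel is smooth, so $U\sim1$ and $K_2\sim x\xi$. Hence $T\omega/\mu\sim x$, and in particular $T\omega/\mu\le C_1$ with $C_1\ge1$ independent of $\omega$. If $\omega\le C_1$, then $|y'|\lesssim1$ and $\mu\sim\int\xi\omega\gtrsim1$, so $|(T\omega)'|/\mu\le C_2$. Let $X$ be the compact convex set of all $\omega$ with $0\le\omega\le C_1$, $\int\omega=1$, and Lipschitz constant at most $C_2$. Let $\Pi$ be the nearest point projection of $\mathbb R$ onto $[h_0,h_1]$. We apply Browder's theorem with $Y=[h_0,h_1]\times X$ and
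\[
\mathcal F(\lambda,h,\omega)=\bigl(\Pi(h+\mu-1),\,T\omega/\mu\bigr).
\]

At a fixed point, $\omega\sim x$ and $L_2v=(1-\mu)Uv$. If $\mu>1$, then $h=h_1$, so $v\ge0$ and $L_2v\le0$. This contradicts lemma \ref{up}. If $\mu<1$, then $h=h_0$, so $v<0$ on $(0,1]$ and $L_2v\le0$. This contradicts the choice of $h_0$. Thus $\mu=1$, and every fixed point is an $\epsilon$-state.
\end{proof}

\begin{lemma}\label{comp}
Let $0<\epsilon_n\to0$. Every sequence of $\epsilon_n$-states with $\lambda_n,h_n\ge c>0$ has a subsequence that converges to a $0$-state.
\end{lemma}
\begin{proof}
Since $y\ge c$, we have $K_1\gtrsim1$ and $-B\le g_3\lesssim1$. At a maximum point of $\omega$, the equation gives
\[
\|\omega\|_\infty-1\lesssim\int K_1\bigl(\|\omega\|_\infty-\omega(\xi)\bigr)d\xi=-2\int B\omega(\xi)\,d\xi\lesssim1 .
\]
So $\omega_n$ and $y_n'$ are uniformly bounded.

In case (I), we have $\omega=U^{-1}\int K_2\omega$ and $U\gtrsim1$. The kernels $K_1,K_2$ are bounded by the integrable function $2g((x-\xi)^2)$, and they are uniformly Lipschitz away from the diagonal. Hence the $\omega_n$ are equicontinuous. In case (II), they are bounded in $C^\gamma$ for every $\gamma<1$ by lemma \ref{hold} in the Appendix. In both cases, the Arzel\`a--Ascoli theorem and dominated convergence finish the proof.
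\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
Let $\mathcal S\subset C[-1,1]$ consist of $|x|$, $\sqrt{1-x^2}$, and the profiles of all limits that arise in lemma \ref{comp}. We claim that $\mathcal S$ is compact. Take a sequence of such profiles with convergent $\lambda_n$ and $h_n$. If $\lambda_n\to0$, they are eventually nonconstant by lemma \ref{low}, so they tend to $|x|$ by part (c). If $h_n\to0$ and $\lim\lambda_n>0$, they tend to $\sqrt{1-x^2}$ by lemma \ref{circ}. Otherwise, lemma \ref{comp} and a diagonal argument give a subsequence that converges in $\mathcal S$.

In a compact metric space, every sequence of continua has a subsequence that converges to a continuum in the Hausdorff distance. By lemma \ref{comp}, this applies to the continua of lemma \ref{fix} as $\epsilon\to0$. Passing to profiles, we get a continuum in $\mathcal S$ on which $y(0)$ takes all values in $[\delta,1-\delta]$. A second limit, $\delta\to0$, gives a continuum $\mathcal C\subset\mathcal S$ on which $y(0)$ takes all values in $[0,1]$.

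Consider the $0$-states with a constant profile $y\equiv\lambda$. If $\lambda=1$, then $B>0$ almost everywhere, which contradicts \eqref{f1} with $f=k=\omega$. Suppose that there are two such states with $\lambda_1<\lambda_2$. For constant profiles, $K_1$ strictly increases with $\lambda$, while $K_2$ does not increase because $g$ is convex. The form \eqref{f1} is symmetric, so
\[
0=\langle L_2^{(2)}\omega_1,\omega_2\rangle-\langle L_2^{(1)}\omega_1,\omega_2\rangle\ge\iint\bigl(K_1^{(2)}-K_1^{(1)}\bigr)\omega_1(x)\omega_2(x)>0,
\]
which is absurd. Thus $\mathcal S$ contains at most one constant, and it is less than $1$.

By part (b), the only element of $\mathcal S$ with $y(0)=1$ is therefore $\sqrt{1-x^2}$. The only one with $y(0)=0$ is $|x|$. So both belong to $\mathcal C$. The quantity $y(1)-y(0)$ changes sign on $\mathcal C$, and hence $\mathcal C$ contains a constant $\lambda_*\in(0,1)$.

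For $0<\lambda<\lambda_*$, the relatively open set $\{y\in\mathcal C:y(0)<\lambda,\ y(1)>y(0)\}$ is nonempty and proper. So it has a boundary point in $\mathcal C$. This point is not the constant $\lambda_*$, and therefore it satisfies $y(0)=\lambda$ and $y(1)>\lambda$. For $\lambda_*<\lambda<1$, reverse the inequalities.
\end{proof}

\section{The 2d Euler case.}

In this section, $H=\log$, and $y$ is any nonconstant monotone solution with small $\lambda$. By theorem \ref{main}(c), $y$ increases and $y\to x$ uniformly on $[0,1]$ as $\lambda\to0$. The equation reads $Uv=V$, where $V=\int_\lambda^hK_2\,d\eta$ and
\[
K_1=\sum_\pm\log\Bigl(1+\frac{4y\eta}{(x\pm\xi)^2+(y-\eta)^2}\Bigr),\qquad K_2=\sum_\pm\log\Bigl(1+\frac{4x\xi}{(x-\xi)^2+(y\pm\eta)^2}\Bigr).
\]
For $y=x$, both kernels equal $K^0=2\log\frac{x+\xi}{|x-\xi|}$. In general, $\eta\le y+|z-\zeta|$ and $\xi\le x+|z-\zeta|$, so
\begin{equation}\label{kb}
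K_1\le4\log\Bigl(1+\frac{2y}{|x-\xi|}\Bigr),\qquad K_2\le4\log\Bigl(1+\frac{2x}{|y-\eta|}\Bigr),\qquad K_2\le2K^0 .
\end{equation}

\begin{lemma}\label{q}
As $\lambda\to0$, the function $q=yv/x$ tends to $1$ uniformly on $(0,1]$. Moreover, $U\sim x\log(2/x)$ for $x\ge\lambda$.
\end{lemma}
\begin{proof}
Let $r=|z|$. By \eqref{kb}, both $U$ and $V$ tend to $\int K^0d\xi$ uniformly on $\{r\ge r_*\}$, for every fixed $r_*>0$. So $q\to1$ there.

For small $r$, we separate the far field, in the spirit of \cite{ks}. If $|\zeta|>2r$, then
\[
K_1/y=8\eta|\zeta|^{-2}+O(r|\zeta|^{-2}),\qquad K_2/x=8\xi|\zeta|^{-2}+O(r|\zeta|^{-2}).
\]
The errors integrate to $O(1)$ along a monotone curve. So does $(\xi\,d\eta-\eta\,d\xi)/|\zeta|^2$, which is the differential of the polar angle. Hence
\begin{equation}\label{W}
U/y=W+U_0+O(1),\qquad V/x=W+V_0+O(1),\qquad W=8\int_{|\zeta|>2r}\frac{\eta\,d\xi}{|\zeta|^2},
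\end{equation}
where $U_0,V_0\ge0$ are the contributions of $|\zeta|\le2r$. The uniform convergence of $y$ implies $W\to\infty$ as $r+\lambda\to0$. It remains to bound $U_0$ and $V_0$.

By \eqref{kb}, $U_0\lesssim\log(2+r/y)$ and $V_0\lesssim\log(2+r/x)$. Therefore, on all of $(0,1]$,
\[
q\lesssim\log(2+r/x),\qquad 1/q\lesssim\log(2+r/y).
\]
At an interior minimum of $y/x$, we have $q=(y/x)^2$, and the second bound gives $y/x\gtrsim1$. The same is true at $x=1$. Thus $r\sim y$ and $U_0\lesssim1$. The first bound now gives $v\lesssim(x/y)^{1/2}\lesssim1$, and so
\[
V_0\lesssim\frac1x\int_{|\zeta|\le2r}K^0v(\xi)\,d\xi\lesssim1+\int_{2x}^{2r}\Bigl(\frac\xi y\Bigr)^{1/2}\frac{d\xi}\xi\lesssim1 .
\]
By \eqref{W}, $q=1+O(1/W)$, which proves the first claim. It implies $y\sim x+\lambda$, and then \eqref{W} gives the second claim.
\end{proof}

The operator in the next lemma is the linearization at $y=x$. Its injectivity on Lipschitz functions vanishing at $0$ was proved in \cite{den} by testing with $\psi$. We need a larger class, and we test with $\psi'$ instead.

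\begin{lemma}\label{lin}
Suppose that $\psi\in C^1(0,1]$, $|\psi|+x|\psi'|\le\sqrt x$, and
\[
\int K^0\,\Delta\psi'\,d\xi+4\int\frac{\xi\psi(x)+x\psi(\xi)}{x^2+\xi^2}\,d\xi=0,\qquad x\in(0,1].
\]
Then $\psi=0$.
\end{lemma}
\begin{proof}
Multiply by $\psi'(x)$ and integrate; all integrals converge absolutely. Symmetrize the first term and integrate the second by parts in $x$. The integral of $\psi(x)\psi(\xi)(\xi^2-x^2)(x^2+\xi^2)^{-2}$ vanishes by antisymmetry, and we are left with
\[
\frac12\iint K^0(\Delta\psi')^2+2\int\frac{(\psi(x)+x\psi(1))^2}{x(1+x^2)}\,dx=0 .
\]
So $\psi(x)=-x\psi(1)$, and setting $x=1$ gives $\psi=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{euler}]
Existence is contained in theorem \ref{main}. For uniqueness, we use the following result of \cite[sections 4 and 8]{den}: {\it there is $\delta>0$ such that, for each small $\lambda$, exactly one solution has the form $\sqrt{\lambda^2+f^2}$ on $[0,1]$ with $f(0)=0$ and $\|f'-1\|_{L^\infty[0,1]}\le\delta$.} Our $y$ has this form with $f^2=\int_0^x2tq(t)\,dt$. By lemma \ref{q}, $f'=xq/f\to1$ uniformly, so $y$ is that solution.

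To compute the distance, put $\phi=y-x$. Since $B=b\,(\eta\phi(x)+x\phi(\xi))$, the equation becomes
\begin{equation}\label{ode}
U\phi'+a\phi=\int\bigl(K_2\phi'(\xi)-2xb\,\phi(\xi)\bigr)d\xi,\qquad a=2\int b\eta\,d\xi .
\end{equation}
For $x\ge\lambda$, lemma \ref{q} gives $b\sim(x^2+\xi^2)^{-1}$ and $a\sim\log(2/x)$. So $a/U\sim1/x$ there. Fix $\sigma\in(0,1/2)$ with $a/U\ge2\sigma/x$. For a constant $C_*$ to be chosen, let $N\ge0$ be the least number such that
\begin{equation}\label{wt}
|\phi|+x|\phi'|\le\varrho(x):=C_*\lambda^{1+\sigma}x^{-\sigma}+N\sqrt x,\qquad x\in(0,1].
\end{equation}

Since $K_2\le2K^0$, the right-hand side of \eqref{ode} is $O(\varrho(x))$ for $x\ge\lambda$. On $(0,\lambda]$, we have $|\phi|+x|\phi'|\lesssim\lambda$. Integrating \eqref{ode} as an ordinary differential equation from the point $\lambda$, we obtain
\[
|\phi|+x|\phi'|\le C\lambda^{1+\sigma}x^{-\sigma}+\frac{C\varrho(x)}{\log(2/x)},
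\]
where $C$ does not depend on $C_*$, $N$, or $\lambda$. Take $C_*=4C$. Then the right-hand side is at most $\varrho/2$ on a fixed interval $(0,x_*]$. So, if $N>0$, equality holds in \eqref{wt} at some point of $[x_*,1]$.

Suppose that $N/\lambda^{1+\sigma}\to\infty$ along a sequence $\lambda\to0$. By \eqref{ode} and \eqref{wt}, the functions $\phi'/N$ are equicontinuous on compact subsets of $(0,1]$. Indeed, small $\xi$ and small $|x-\xi|$ give uniformly small contributions, and elsewhere the kernels converge uniformly. Thus a subsequence of $\phi/N$ converges in $C^1_{loc}(0,1]$ to some $\psi$. The point of equality shows that $\psi\ne0$. Since $b\to2/(x^2+\xi^2)$, this contradicts lemma \ref{lin}.

Therefore $|\phi|\lesssim\lambda(\lambda/x)^\sigma$, and $|\phi|<\lambda$ for $x\ge C_3\lambda$ with some fixed $C_3$. On $[0,C_3\lambda]$, lemma \ref{q} gives $y^2=\lambda^2+(1+o(1))x^2$, so $y>x$ and $v=qx/y<1$. Hence $0<\phi\le\phi(0)=\lambda$ there.
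\end{proof}

\section{Appendix.}

The proof below is a two-point maximum principle in the spirit of Ishii and Lions \cite{il}.

\begin{lemma}\label{hold}
In case (II), consider $\epsilon_n$-states with $0<\epsilon_n\to0$, $\lambda_n,h_n\ge c>0$, and $\omega_n\le C$. Then the $\omega_n$ are bounded in $C^\gamma[0,1]$ for every $\gamma\in(0,1)$.
\end{lemma}
\begin{proof}
We omit the index $n$ and extend $\omega$ to an odd function. It belongs to $C^1[-1,1]$ because $\epsilon>0$. The equation takes the form
\[
\int_{-1}^1k(x,\xi)\,\Delta\omega\,d\xi=F(x):=\int_{-1}^1\frac{\Delta\omega\,d\xi}{(|z+\zeta|^2+\epsilon)^{\alpha/2}},\qquad k=(|z-\zeta|^2+\epsilon)^{-\alpha/2}.
\]
The $C^\gamma$ seminorm $A$ of $\omega$ is attained: $\omega(x_1)-\omega(x_0)=A\ell^\gamma$, where $\ell=|x_1-x_0|>0$. Suppose that $A\to\infty$ along a subsequence. Then $\ell\to0$. Since $y$ is uniformly Lipschitz and bounded below, $|F(x_1)-F(x_0)|\lesssim A\ell^\gamma$.

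Put $\xi=x_0+t(x_1-x_0)$, so that $t$ runs over an interval $J\supset[0,1]$ of length $2/\ell$. Define
\[
u(t)=\frac{\omega(\xi)-\omega(x_0)}{A\ell^\gamma},\qquad k_j(t)=\ell^\alpha k(x_j,\xi),\qquad \nu=\frac{\sqrt\epsilon}\ell .
\]
Then $1-|t-1|^\gamma\le u\le|t|^\gamma$. Subtracting the equations at $x_1$ and $x_0$, we get
\begin{equation}\label{Th}
\int_J\Theta\le\int_J\bigl(k_1(1-u)+k_0u\bigr)\lesssim\ell^{\alpha-1},
\end{equation}
where
\[
\Theta=\min(k_0,k_1)+(k_1-k_0)_+(1-|t|^\gamma)+(k_0-k_1)_+(1-|t-1|^\gamma).
\]

We have $k_j\sim(|t-j|+\nu)^{-\alpha}$. Hence
\[
\int_J\min(k_0,k_1)\gtrsim\Lambda:=\int_0^{1/\ell}\frac{dt}{(1+\nu+t)^\alpha}\gtrsim(1+\nu)^{1-\alpha},\qquad \ell^{1-\alpha}\Lambda=\int_0^1\frac{ds}{(\ell+\sqrt\epsilon+s)^\alpha}\to\infty .
\]
Let $\tau=|t-1|$. Using the bound on $k_1$ when $\tau+\nu\le3$ and the mean value theorem otherwise, we find
\begin{equation}\label{neg}
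(k_1-k_0)_+(|t|^\gamma-1)_+\lesssim\frac{(1+\tau)^\gamma-1}{(\tau+\nu)^\alpha(1+\tau+\nu)} .
\end{equation}
The last term of $\Theta$ obeys the symmetric estimate. Put $\gamma_1=\max(\gamma,1/2)$. Then $(1+\tau)^\gamma-1\le2\gamma((1+\tau)^{\gamma_1}-1)$, and therefore
\[
\int_J\Theta\ge c\Lambda-C(\gamma_1)\,\gamma\,(1+\nu)^{\gamma_1-\alpha}.
\]
This contradicts \eqref{Th} in three cases: when $\gamma$ is small, when $\nu$ is unbounded, and when $\alpha=1$, in which case $\Lambda\to\infty$.

It remains to consider $\alpha>1$ and bounded $\nu$. The result for small $\gamma$ shows that the functions $y'$ are equicontinuous. So, along a subsequence, $k_j(t)\to\kappa(t-j)$ for $t\ne j$, where $\kappa(t)=(a^2t^2+\nu_\infty^2)^{-\alpha/2}$ and $a\ge1$. We may also assume that the endpoints of $J$ tend to $1-T_1$ and $T_2$, with $T_1,T_2\in[1,\infty]$. By \eqref{neg}, Fatou's lemma applies to \eqref{Th}. It gives $\Gamma(T_1)+\Gamma(T_2)\le0$, where
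\[
\Gamma(T)=\int_{1/2}^T\bigl[\kappa(t-1)(1-t^\gamma)+\kappa(t)t^\gamma\bigr]dt .
\]

We show that $\Gamma$ is bounded below by a positive constant. If $1\le T\le3/2$, pair the points $1\pm s$. The concavity of $t^\gamma$ shows that the first term has a nonnegative integral, so $\Gamma(T)\ge\int_{1/2}^1\kappa(t)t^\gamma dt>0$. If $T\ge3/2$, put $m(t)=\kappa(t-1)-\kappa(t)$, which is positive for $t>1/2$. Then
\[
\Gamma(T)=\int_{T-1}^Ts\kappa(s)\,ds+\int_{1/2}^Tm(t)(t-t^\gamma)\,dt\ge\int_{1/2}^{3/2}m(t)(t-t^\gamma)\,dt>0 .
\]
The last inequality holds because $m(1+s)\ge m(1-s)$, while $t-t^\gamma$ is strictly convex, vanishes at $1$, and is positive for $t>1$. This contradiction proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bxx} C. Bai, L. Xue, Z. Xue, Sharp existence threshold and geometry of graph-type Sadovskii patches for the generalized SQG equation, arXiv:2612.35286.
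\bibitem{bf} L. Brasco, G. Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, Kodai Math. J. 37 (2014), 769--799.
\bibitem{br} F. E. Browder, On continuity of fixed points under deformations of continuous mappings, Summa Brasil. Math. 4 (1960), 183--191.
\bibitem{cjs} K. Choi, I.-J. Jeong, Y.-J. Sim, On existence of Sadovskii vortex patch: a touching pair of symmetric counter-rotating uniform vortices, Ann. PDE 11 (2025).
\bibitem{den} S. A. Denisov, The centrally symmetric $V$-states for active scalar equations. Two-dimensional Euler with cut-off, Comm. Math. Phys. 337 (2015), 955--1009; arXiv:1403.0538.
\bibitem{eh} T. M. Elgindi, Y. Huang, Regular and singular steady states of 2D incompressible Euler equations near the Bahouri--Chemin patch, arXiv:2207.12640.
\bibitem{gh} C. Garc\'ia, S. V. Haziot, Global bifurcation for corotating and counter-rotating vortex pairs, Comm. Math. Phys. 402 (2023), 1167--1204.
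\bibitem{gpsy} J. G\'omez-Serrano, J. Park, J. Shi, Y. Yao, Symmetry in stationary and uniformly rotating solutions of active scalar equations, Duke Math. J. 170 (2021), 2957--3038.
\bibitem{hm} T. Hmidi, J. Mateu, Existence of corotating and counter-rotating vortex pairs for active scalar equations, Comm. Math. Phys. 350 (2017), 699--747.
\bibitem{ht} D. Huang, J. Tong, Steady contiguous vortex-patch dipole solutions of the 2D incompressible Euler equation, Arch. Ration. Mech. Anal. 249 (2025).
\bibitem{htz} D. Huang, J. Tong, X. Zheng, Uniformly rotating vortex patches with 90-degree corners, arXiv:2608.13134.
\bibitem{il} H. Ishii, P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, J. Differential Equations 83 (1990), 26--78.
\bibitem{ks} A. Kiselev, V. \v Sver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, Ann. of Math. 180 (2014), 1205--1220.
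\bibitem{over} E. A. Overman II, Steady-state solutions of the Euler equations in two dimensions II. Local analysis of limiting $V$-states, SIAM J. Appl. Math. 46 (1986), 765--800.
\bibitem{ss} P. G. Saffman, R. Szeto, Equilibrium shapes of a pair of equal uniform vortices, Phys. Fluids 23 (1980), 2339--2342.
\end{thebibliography}

\end{document}
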